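\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\into{\longrightarrow}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\pr}{pr}

\title[Bounds and limits for deciding chromatic numbers]{Bounds and limits for deciding the chromatic numbers of algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compactness theorem by which Schmerl decided the infinite colorability of algebraic hypergraphs is proved with an explicit bound, polynomial in the degree. For a cardinal $\kappa\geq2$, the collection of algebraic hypergraphs of chromatic number exactly $\kappa$ is shown to be decidable only when $\kappa$ is uncountable. The case $\kappa=\aleph_0$ answers a question of Schmerl.
\end{abstract}

\maketitle

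Call a real polynomial $p(x_0,\ldots,x_{k-1})$ $(k,n)$-{\bf ary} when its variables come in $k$ blocks $x_i$ of length $n$. Its {\bf zero hypergraph} has vertex set $\RR^n$, and its edges are the $k$-element sets that, in some order, form a zero of $p$. Such hypergraphs are {\bf algebraic}. The {\bf chromatic number} $\chi(H)$ is the least number of colors with which the vertices of $H$ can be colored so that no edge is monochromatic. When $p$ has a further block $y$ of $\ell$ variables and $c\in\RR^\ell$, we write $H_c$ for the zero hypergraph of $p(x_0,\ldots,x_{k-1},c)$. As in \cite[Def.~4.10]{dec}, a collection $\mathcal H$ of algebraic hypergraphs is {\bf decidable} if from each such $p$ over $\QQ$ one can compute a formula of ordered fields defining $\{c: H_c\in\mathcal H\}$. In particular, that set must be semialgebraic.

Schmerl characterized the algebraic hypergraphs with $\chi(H)\leq\kappa$, first for $\kappa=\aleph_0$ in \cite{avoid} and then for all infinite $\kappa$ in \cite{alg}. The obstructions are certain template hypergraphs $L(\RR^d,P)$. In \cite{dec} he proved that ``$\chi(H)\leq\kappa$'' is decidable for infinite $\kappa$ and that ``$\chi(H)=\kappa$'' is decidable for uncountable $\kappa$. Both results come from the main theorem of that paper, which says that a sufficiently large finite piece $L(M^d,P)$ of an obstruction forces an infinite one. Its proof uses a saturated field and the Erd\H{o}s-Rado Theorem. It gives no estimate for $M$, and the resulting algorithm is an unbounded search. The paper closes by asking whether ``$\chi(H)=\aleph_0$'' is decidable \cite[Question~4.14]{dec}.

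We first strengthen that main theorem (Theorem~3.1). For polynomials of degree at most $D$ one can take
$$
M=D^{(3N)^{3N}},\qquad\mbox{where } N=(k^dn)^{2^{d-1}}.
$$
For fixed $k,n,d$ this is polynomial in $D$, and $M$ must exceed $\lfloor D/2\rfloor^n$. The proof is a finite counting argument, and the search is replaced by an algorithm that runs in elementary time (Corollary~5.1).

We then answer Schmerl's question negatively, in a strong form (Theorem~4.1). For every $\Pi^0_2$ set $A\subseteq\omega$ there is a family of algebraic $3$-hypergraphs $H_{t,c}$ such that, whenever $t$ is transcendental, $\chi(H_{t,c})=\aleph_0$ exactly for $c\in A$. Together with an easy argument for finite $\kappa$, this settles both decision problems for every cardinal (Corollary~5.3). We do not determine whether ``$\chi(H)=\aleph_0$'' is computable for parameter-free polynomials over $\QQ$; over $\QQ(\pi)$ it is $\Pi^0_2$-complete.

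The closest undecidability results known to us are those of Farhangi, Jackson and Mance \cite{fjm} on partition regularity over countable domains. They rest on Hilbert's tenth problem for the domain or its fraction field, and over $\RR$ that problem is decidable. The idea of coloring by means of a derivation of $\RR$ is taken from Euclidean Ramsey theory, where P\'alv\"olgyi \cite{pal} used it, building on \cite{egm}, to find a spherical set that is not Ramsey; see also the tensor criterion in \cite{oai}. There the dimension may grow with the number of colors. Here it is fixed, and the monochromatic edges have to be produced in another way.

There are five sections. Tools are collected in \S1, and what we need from \cite{alg} and \cite{dec} is recalled in \S2. The two theorems are proved in \S3 and \S4, and their consequences are drawn in \S5.

\bigskip

{\bf \S1.\@ Preliminaries.}

\smallskip

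{\bf 1.1.\@ Conventions.} A natural number is identified with the set of its predecessors. Thus $M^d$ and $k^d$ are sets of $d$-tuples, except in numerical estimates. Degree means total degree, and a {\bf Nash} map is one that is semialgebraic and analytic. An {\bf embedding} of hypergraphs is a one-to-one map of vertices that takes edges to edges.

\smallskip

{\bf 1.2.\@ Polynomials.} The first lemma is a weak form of the Milnor-Thom bound \cite{mil}.

\bigskip

{\sc Lemma 1.1}: {\em If $\Delta\geq2$, a subset of $\RR^N$ defined by equations of degree at most $\Delta$ has at most $(2\Delta)^N\leq\Delta^{2N}$ connected components.}

\bigskip

{\sc Lemma 1.2}: {\em Let $q,R_0,\ldots,R_{b-1}$ be real polynomials of degree at most $\Delta$ in $v\in\RR^a$ and $w\in\RR^b$. Let $W$ be the set of real points where all $R_j$ vanish and $\det(\partial R_j/\partial w_i)\neq0$. There is a nonzero real polynomial $R(v)$ of degree at most $\Delta^{b+1}$ such that, whenever $(v,w)\in W$ and $q(v,w)=0$, either $R(v)=0$ or $q$ vanishes on the whole connected component of $W$ containing $(v,w)$.}

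\bigskip

{\it Proof}. Each point of $W$ is a smooth point of the complex zero set of the $R_j$. It therefore lies on just one irreducible component of that set. This component has dimension $a$ and stays the same along each connected component of $W$.

Let $Z$ be the union of the $a$-dimensional irreducible components on which $q$ is not identically zero. By B\'ezout's inequality \cite{heintz}, $Z\cap\{q=0\}$ has dimension less than $a$, and the degrees of its components add up to at most $\Delta^{b+1}$. Projection increases neither dimension nor degree, so the projection of this set to $\CC^a$ is annihilated by a nonzero polynomial of degree at most $\Delta^{b+1}$. Let $R$ be its real or imaginary part, whichever is nonzero. \qed

\bigskip

{\sc Lemma 1.3}: {\em Let $R$ be a nonzero real polynomial of degree at most $\Delta$, with its variables linearly ordered. There are at most $\Delta$ nonconstant polynomials $R'$, each of degree at most $\Delta$, such that at every zero of $R$ one of them satisfies $R'=0\neq\partial R'/\partial v$, where $v$ is the greatest variable occurring in $R'$.}

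\bigskip

{\it Proof}. Starting from $R$, differentiate repeatedly with respect to the greatest variable present, until a nonzero constant is reached. At a zero of $R$, take the last polynomial of this sequence that vanishes there. \qed

\bigskip

{\bf 1.3.\@ Derivations.} A {\bf derivation} of $\RR$ is an additive map $\partial:\RR\into\RR$ with $\partial(ab)=a\,\partial b+b\,\partial a$. A real multiple of a derivation is a derivation. In characteristic $0$, derivations extend uniquely to algebraic extensions. By choosing a transcendence basis one sees that if $y$ is transcendental over a subfield $F$ of $\RR$, then some derivation of $\RR$ vanishes on $F$ and has $\partial y=1$.

\bigskip

{\bf \S2.\@ A Summary.} The definitions and results of this section are Schmerl's. Throughout, $k\geq2$ and $n,d\geq1$.

A $d$-{\bf dimensional} $k$-{\bf template} is a $k$-element set $P$ of $d$-tuples. Only the pattern of equalities in each coordinate matters, so we always take $P\subseteq k^d$. The hypergraph $L(X^d,P)$ has vertex set $X^d$. Its edges are the images of the one-to-one maps $h:P\into X^d$ such that $\alpha_i=\alpha'_i$ implies $h(\alpha)_i=h(\alpha')_i$.

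A map $f$ on $X^d$ is {\bf one-to-one in each coordinate} if it separates any two tuples that differ in exactly one place. Such a map is an {\bf immersion} of $L(X^d,P)$ into $H$ if every edge on which it is one-to-one is taken to an edge of $H$. Every embedding is an immersion.

\bigskip

{\sc Lemma 2.1}: (\cite[Lemma~2.1]{alg}) {\em If there is a Nash immersion of $L(\RR^d,P)$ into an algebraic hypergraph $H$, then $L(\RR^d,P)$ embeds into $H$.}

\bigskip

The {\bf depth} $\dep(H)$ of an algebraic $k$-hypergraph is the least $\delta$ such that $L(\RR^{\delta+1},P)$ embeds into $H$ for some $(\delta+1)$-dimensional $k$-template $P$. It is $\infty$ if there is no such $\delta$.

\bigskip

{\sc Theorem 2.2}: (\cite[Theorems~1.1 and 2.2, Lemma~1.9]{alg}; {\it cf.} \cite[Corollary~4.6]{dec}) {\em If $H$ is an algebraic $k$-hypergraph, then $\dep(H)\leq k-2$ or $\dep(H)=\infty$. For infinite $\kappa$, $\chi(H)\leq\kappa$ iff $\dep(H)=\infty$ or the $\dep(H)$-th successor of $\kappa$ is at least $2^{\aleph_0}$.}

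\bigskip

{\sc Theorem 2.3}: (\cite[Corollaries~4.12 and 4.13]{dec}) {\em The collection of algebraic $H$ with $\chi(H)\leq\kappa$ is decidable for infinite $\kappa$. The collection of those with $\chi(H)=\kappa$ is decidable for uncountable $\kappa$.}

\bigskip

{\bf \S3.\@ Compactness with a Bound.} The following theorem contains \cite[Theorem~3.1]{dec}. Besides giving $M$ explicitly, it immerses $L(\RR^d,P)$ itself, so the collapses of $P$ that appear there are not needed.

\bigskip

{\sc Theorem 3.1}: {\em Let $D\geq2$, $N=(k^dn)^{2^{d-1}}$ and $M=D^{(3N)^{3N}}$. Suppose that $H$ is the zero hypergraph of a $(k,n)$-ary polynomial $p$ of degree at most $D$, that $P$ is a $d$-dimensional $k$-template, and that there is an immersion of $L(M^d,P)$ into $H$. Then there is a Nash immersion of $L(\RR^d,P)$ into $H$. Moreover, one formula, depending only on $n$, $D$ and $P$, defines an immersion of $L(\RR^d,P)$ into $H$ from the coefficients of any such $p$.}

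\bigskip

{\it Proof}. Let $K$ be the number $k^d$, so $2\leq k\leq K\leq N$. Replace $p$ by
$$
\prod_\sigma p(x_{\sigma(0)},\ldots,x_{\sigma(k-1)})\cdot\prod_{i<j<k}\|x_i-x_j\|^2,
$$
where $\sigma$ runs over the permutations of $k$. This does not change $H$. The new $p$ is symmetric, vanishes when two arguments coincide, and has degree at most $k!D+k(k-1)\leq\Delta_0$, where $\Delta_0=D^{k^2}$.

Let $f:M^d\into\RR^n$ be the given immersion. A {\bf grid} is an array $a=\langle a_{i,j}:i<d,\ j<k\rangle$, with entries in $M$ unless we say otherwise. The $a_{i,j}$ are its {\bf entries in direction} $i$. Its {\bf cells} are the tuples $a[\alpha]=\langle a_{i,\alpha_i}:i<d\rangle$ for $\alpha\in k^d$. For every grid,
\begin{equation}\label{one}
p\big(f(a[\alpha]):\alpha\in P\big)=0.
\end{equation}

We will keep a list of real functions on $M^d$, together with polynomial relations that they satisfy on a dense set. If the known relations account for (\ref{one}), then they yield the immersion. If not, then (\ref{one}) yields a new relation. The supports used below are a finite substitute for those in \cite{dec}.

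A {\bf stage} consists of the following data.
\begin{itemize}
\item A finite set $V$ of {\bf labels}. Each $\nu\in V$ has a nonempty {\bf support} $S_\nu\subseteq d$ and a function $u_\nu:M^d\into\RR$ depending only on the coordinates in $S_\nu$. Its {\bf level} is $|S_\nu|$. We write $u=\langle u_\nu:\nu\in V\rangle$.

\item An integer $\Delta\geq\Delta_0$ and an ordered list of {\bf bound} labels, the other labels being {\bf free}. Each bound $\nu$ has a real polynomial $R_\nu$ of degree at most $\Delta$ in the variables $x_\mu$ ($\mu\in V$), in which no $x_\mu$ with $\mu$ earlier in the list occurs. We put
$$
W=\{x\in\RR^V: R_\nu(x)=0\neq(\partial R_\nu/\partial x_\nu)(x)\mbox{ for all bound }\nu\}.
$$

\item A set $G\subseteq M^d$ of density at least $1/\Delta$ such that $u$ maps $G$ into $W$.
\end{itemize}
At the first stage $\Delta=\Delta_0$, $G=M^d$, and there are $n$ labels, all free and of support $d$, whose functions are the components of $f$. At any later stage, $\pr:\RR^V\into\RR^n$ is the projection onto these labels, so $\pr\circ u=f$.

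A {\bf step} passes to a new stage as follows. It replaces $\Delta$ by $\Delta^{7N^2}$, shrinks $G$, and appends one free label $\nu$ to the list of bound labels. Also, for each label $\mu$ whose level is at most that of $\nu$, it creates at most $K-1$ new free labels, of level lower than that of $\mu$.

\bigskip

{\sc Lemma 3.1.1}: {\em Every stage reached by steps from the first one is reached in at most $N/2$ steps, and it satisfies $K|V|\leq N$ and $\Delta^{7N^2}\leq M$.}

\bigskip

{\it Proof}. Let $T_\ell$ be the number of labels of level at least $\ell$ at this stage, so $T_d=n$. A label of level $\ell<d$ is created only in a step that binds a label of higher level. There were at most $T_{\ell+1}$ such steps, and each created at most $(K-1)T_{\ell+1}$ labels of level $\ell$. Hence $T_\ell\leq KT_{\ell+1}^2$, and $K|V|=KT_1\leq(Kn)^{2^{d-1}}=N$.

Every step binds a label, so there were at most $N/2$ steps. Therefore $\Delta^{7N^2}$ is at most $D$ raised to the power $k^2(7N^2)^{N/2+1}\leq(3N)^{N+4}\leq(3N)^{3N}$. \qed

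\bigskip

Fix such a stage. For $i\leq d$, let $W_i$ be the space of families $y=\langle y^\alpha:\alpha\in k^i\rangle$ of points of $W$ such that $y^\alpha_\nu=y^{\alpha'}_\nu$ whenever $\nu$ is free and $\alpha,\alpha'$ agree on $S_\nu\cap i$. Thus $W_0=W$. For $i<d$, let $\rho_i$ be the map on $W_i$ that records the $y^\alpha_\nu$ for which $\nu$ is free and $i\notin S_\nu$. Then $W_{i+1}$ is the set of $k$-tuples of points of $W_i$ that lie in a common fiber of $\rho_i$.

An $i$-{\bf grid} has $k$ entries in each direction below $i$ and one entry in each other direction, so its cells are indexed by $k^i$. If all its cells are in $G$, then applying $u$ to them gives a point of $W_i$. The $i$-grid is {\bf good} if, in addition, the connected component of this point in $W_i$ contains a constant family. Let $\mathcal G$ be the set of good grids whose entries in each direction are distinct. The next lemma adapts the usual count of boxes in a dense set \cite{erd}.

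\bigskip

{\sc Lemma 3.1.2}: {\em The density of $\mathcal G$ among all grids is at least $\frac12\Delta^{-5N^2}$.}

\bigskip

{\it Proof}. Let $\varepsilon_i$ be the density of the good $i$-grids, so $\varepsilon_0\geq1/\Delta$. Let $i<d$. A fiber of $\rho_i$ lies in a space of dimension $k^i|V|\leq N/2$. Adjoining the reciprocals of the $(\partial R_\nu/\partial x_\nu)(y^\alpha)$ as new coordinates makes it homeomorphic to a set as in Lemma~1.1. So it has at most $B=\Delta^{2N}$ connected components.

Fix the entries in all directions other than $i$, and suppose that a proportion $\varepsilon$ of the elements of $M$ complete them to good $i$-grids. The resulting points all lie in one fiber of $\rho_i$. Hence a proportion at least $\varepsilon/B$ of the elements of $M$ give good $i$-grids whose points lie in one component $F$ of that fiber.

Any $k$ of these elements, giving points $y_0,\ldots,y_{k-1}$, form a good $(i+1)$-grid. Indeed, $F^k$ is a connected subset of $W_{i+1}$ containing both $\langle y_0,\ldots,y_{k-1}\rangle$ and $\langle y_0,\ldots,y_0\rangle$. The diagonal map $W_i\into W_{i+1}$ is continuous and preserves constant families, so the latter point is connected to a constant family.

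By convexity, $\varepsilon_{i+1}\geq(\varepsilon_i/B)^k$. Therefore $\varepsilon_d\geq\Delta^{-K}B^{-2K}\geq\Delta^{-5N^2}$. The grids with a repeated entry in some direction have density at most $dk^2/(2M)\leq\frac12N^2\Delta^{-7N^2}\leq\frac12\Delta^{-5N^2}$. \qed

\bigskip

We give $W_d$ coordinates of two kinds. For free $\nu$ and $\beta\in k^{S_\nu}$, let $v_{\nu,\beta}$ be the common value of the $y^\alpha_\nu$ with $\alpha$ extending $\beta$. The other coordinates are the $y^\alpha_\nu$ with $\nu$ bound, and there are at most $N$ of them. The Jacobian matrix of the equations $R_\nu(y^\alpha)=0$ with respect to the latter coordinates is triangular, with the $(\partial R_\nu/\partial x_\nu)(y^\alpha)$ on the diagonal. So $W_d$ is a set as in Lemma~1.2. In particular, it is an analytic manifold with the $v_{\nu,\beta}$ as local coordinates. Let
$$
q(y)=p(\pr y^\alpha:\alpha\in P).
$$
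By (\ref{one}), $q$ vanishes at the point of every grid in $\mathcal G$. Call the stage {\bf final} if, for some grid in $\mathcal G$, $q$ vanishes on the whole component of $W_d$ containing its point.

\bigskip

{\sc Lemma 3.1.3}: {\em If the stage is not final, then a step can be made.}

\bigskip

{\it Proof}. By Lemma~1.2, some nonzero polynomial in the $v_{\nu,\beta}$, of degree at most $\Delta^{N+1}$, vanishes at the points of all grids in $\mathcal G$. Order these variables so that those of higher level are greater. Lemmas~1.3 and 3.1.2 give a polynomial $R'$ of degree at most $\Delta^{N+1}$, with greatest variable $v_{\nu,\beta}$, such that the grids in $\mathcal G$ satisfying
\begin{equation}\label{two}
R'=0\neq\partial R'/\partial v_{\nu,\beta}
\end{equation}
have density at least $\frac12\Delta^{-5N^2-N-1}\geq\Delta^{-7N^2}$.

Choose $\alpha\in k^d$ extending $\beta$. By averaging, we can fix the entries $a_{i,j}$ with $j\neq\alpha_i$ so that the set $G'$ of values of $a[\alpha]$ giving a grid in $\mathcal G$ that satisfies (\ref{two}) has density at least $\Delta^{-7N^2}$. Note that $G'\subseteq G$.

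Each $v_{\mu,\gamma}$ occurring in $R'$ has now become a function of the cell $a[\alpha]$, depending only on the coordinates in $S=\{i\in S_\mu:\gamma_i=\alpha_i\}$. We substitute for it in $R'$ as follows.
\begin{itemize}
\item If $S=S_\mu$, the function is $u_\mu$, and we substitute $x_\mu$.
\item If $S=\varnothing$, the function is constant, and we substitute its value.
\item Otherwise we create a free label with this function and support $S$, and substitute its variable.
\end{itemize}
Let $R_\nu$ be the resulting polynomial. It contains no previously bound variable, and $v_{\nu,\beta}$ is the only variable that was replaced by $x_\nu$. So, by (\ref{two}), binding $\nu$ and replacing $G$ by $G'$ produces a stage. Since no variable of $R'$ has higher level than $\nu$, this is a step. \qed

\bigskip

{\sc Lemma 3.1.4}: {\em If the stage is final, then there is a Nash immersion of $L(\RR^d,P)$ into $H$.}

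\bigskip

{\it Proof}. Let $\Omega$ be a component of $W_d$ that witnesses finality. It contains a constant family, with value $x^*\in W$, say. By the implicit function theorem, a neighborhood of $x^*$ in $W$ is parametrized by its free coordinates, through a Nash map $\Psi$ on an open box $U$. Put $\Phi=\pr\circ\Psi$. Let $O$ be the set of $y\in W_d$ with every $y^\alpha$ in $\Psi[U]$. In the coordinates $v_{\nu,\beta}$ this is an open box containing the constant family. So $O\subseteq\Omega$, and $q$ vanishes on $O$.

For each $i<d$ there is a free label $\nu(i)$ such that $i\in S_{\nu(i)}$ and $\partial\Phi/\partial x_{\nu(i)}$ is not identically zero. For suppose not, and let $\alpha,\alpha'$ differ just at $i$. Then $\pr y^\alpha=\pr y^{\alpha'}$ on $O$, and so, by analyticity, on $\Omega$. But $\Omega$ contains the point of a grid in $\mathcal G$, where these two vectors differ because $f$ is one-to-one in each coordinate.

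By analyticity again, all $d$ of these partial derivatives are nonzero at some $v^0\in U$. Let $\lambda(z)=v^0+\sum_{i<d}z_ie_{\nu(i)}$, where the $e_\nu$ are the coordinate vectors, and let $g=\Phi\circ\lambda$. Each $\partial g/\partial z_i$ is nonzero at $0$. So, for a small interval $I=(-\epsilon,\epsilon)$, $g$ is defined on $I^d$ and is one-to-one in each coordinate.

Every edge of $L(I^d,P)$ is $\{a[\alpha]:\alpha\in P\}$ for some grid $a$ with entries in $I$. The $\nu$-th coordinate of $\lambda(a[\alpha])$ depends only on the restriction of $\alpha$ to $S_\nu$. Hence $\langle\Psi(\lambda(a[\alpha])):\alpha\in k^d\rangle\in O$, and so $p(g(a[\alpha]):\alpha\in P)=0$. Thus $g$ is an immersion of $L(I^d,P)$. Compose it with $z\mapsto\epsilon z/\sqrt{1+z^2}$ in each coordinate. \qed

\bigskip

By Lemmas~3.1.1 and 3.1.3 a final stage is reached, so Lemma~3.1.4 proves the first assertion of the theorem.

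The immersion just found is specified by boundedly much discrete data and boundedly many reals: the coefficients of the $R_\nu$, the corners of a box in which $W$ is the graph of a function, $v^0$ and $\epsilon$. It therefore belongs to a single $\QQ$-definable family of maps. Being an immersion into $H$ is a first-order condition on a member of this family and the coefficients of $p$. Definable choice \cite[Chap.~6]{vdd} now gives the required formula. \qed

\bigskip

{\sc Remark}: The theorem fails with $M=r^n$, where $r=\lfloor D/2\rfloor$. The zero hypergraph of $\sum_{j<k}\sum_{l<n}\prod_{s<r}(x_{j,l}-s)^2$ is complete on a set of $r^n$ points and has no other edges. If these points are indexed by the residues modulo $M$, then $\alpha\mapsto\sum_i\alpha_i$ is an immersion of $L(M^d,P)$. By Lemma~2.1, there is no Nash immersion of $L(\RR^d,P)$.

\bigskip

{\bf \S4.\@ Chromatic Number $\aleph_0$.}

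\bigskip

{\sc Theorem 4.1}: {\em For every $\Pi^0_2$ set $A\subseteq\omega$ there is a polynomial $p(x_0,x_1,x_2,t,c)$ over $\QQ$, where the $x_i$ are tuples of equal length and $t,c$ are single variables, such that for every transcendental $t$ and every real $c$,
$$
\chi(H_{t,c})=\aleph_0\ \mbox{ if }c\in A,\qquad\chi(H_{t,c})<\aleph_0\ \mbox{ if }c\notin A.
$$}

{\it Proof}. We work with objects that are easier to combine than hypergraphs. A {\bf system} has real {\bf parameters} $c$ and real {\bf unknowns} $w$. It consists of finitely many polynomial equations over $\QQ$ and finitely many {\bf links} $f_i\sim g_i$ ($i<s$), where $f_i$ and $g_i$ are $n_i$-tuples of polynomials over $\QQ$ in $c,w$. Inequalities are allowed too, since an extra unknown turns $q\geq0$ or $q\neq0$ into an equation.

Fix the parameters. An $r$-{\bf coloring} is a sequence of maps $\varphi_i:\RR^{n_i}\into r$. A solution $w$ of the equations is {\bf monochromatic} if $\varphi_i(f_i(w))=\varphi_i(g_i(w))$ for all $i<s$. The {\bf index} is the least $r\geq1$ such that some $r$-coloring has no monochromatic solution, and it is $\infty$ if there is no such $r$.

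We use two operations, whose effect on the index is immediate from this definition.
\begin{itemize}
\item The {\bf conjunction} of finitely many systems is their union, after their unknowns have been made disjoint. Its index is the minimum of their indices.
\item To {\bf hide} a parameter $b$, make it an unknown and append it to both sides of every link. Colorings can then depend on $b$, so the new index is the supremum of the old ones over $b\in\RR$.
\end{itemize}
A condition on the parameters alone is a system without links. Its index is $\infty$ when it holds and $1$ when it fails.

\bigskip

{\sc Lemma 4.1.1}: {\em For each system there is a polynomial $p(x_0,x_1,x_2,c)$ over $\QQ$ such that $\chi(H_c)=\aleph_0$ when the index at $c$ is infinite, and $\chi(H_c)$ is finite otherwise.}

\bigskip

{\it Proof}. We may assume that $s\geq1$ and that some unknown occurs in no equation or link. Let $m$ be the number of unknowns. The vertices are the $(s+1)$-tuples of points of $\RR^m$. The edges are the sets of three distinct vertices of the form
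$$
x=\langle w_0,\ldots,w_s\rangle,\quad x'=\langle w_1,\ldots,w_{s+1}\rangle,\quad x''=\langle w'_0,\ldots,w'_s\rangle,
$$
where $w_0$ is a solution and $f_i(w'_i)=g_i(w_i)$ for all $i<s$. A sum of squares expresses these conditions.

\smallskip

{\em The chromatic number is countable.} Color $x$ by a sequence of rational open boxes $B_j\ni w_j$ such that $B_j\cap B_{j+1}=\varnothing$ whenever $w_j\neq w_{j+1}$. If $x'$ has the same color, then $w_{j+1}\in B_j\cap B_{j+1}$ for all $j<s$. Both tuples are then constant, so $x=x'$.

\smallskip

{\em If the index is finite, so is the chromatic number.} Let $\varphi$ be a finite coloring without monochromatic solutions. Color $x$ by the table whose $j$-th row lists all the $\varphi_i(f_i(w_j))$ and $\varphi_i(g_i(w_j))$. Suppose that an edge is monochromatic. Comparing $x$ with $x'$ shows that all rows of the table are equal. Comparing $x$ with $x''$ gives
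$$
\varphi_i(f_i(w_i))=\varphi_i(f_i(w_i'))=\varphi_i(g_i(w_i)).
$$
So $w_0$ is a monochromatic solution, a contradiction.

\smallskip

{\em If the index is infinite, so is the chromatic number.} Every finite coloring has infinitely many monochromatic solutions, because of the idle unknown. Any two finite colorings have a common refinement. So some nonprincipal ultrafilter $\mathcal U$ on the set of solutions contains the set of monochromatic solutions of every finite coloring. It follows that $f_i^{-1}[Z]\in\mathcal U$ iff $g_i^{-1}[Z]\in\mathcal U$, for all $Z\subseteq\RR^{n_i}$. Taking $Z=f_i[X']$, we see that for any $X,X'\in\mathcal U$ there are $w\in X$ and $w'\in X'$ with $f_i(w')=g_i(w)$.

Consider a finite coloring of the vertices. Extend it to shorter tuples, by downward recursion on length, giving each tuple the color shared by $\mathcal U$-almost all of its extensions by one term. Call the color of the empty tuple red. For $j=0,\ldots,s$ in turn, we can choose solutions $w_j,w'_j$ so that
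$$
\langle w_0,\ldots,w_j\rangle,\quad\langle w_1,\ldots,w_j\rangle,\quad\langle w'_0,\ldots,w'_j\rangle
$$
are red and, if $j<s$, $f_j(w'_j)=g_j(w_j)$. Then choose $w_{s+1}$ so that $x'$ is red. As $\mathcal U$ is nonprincipal, $w_s,w'_s,w_{s+1}$ can be taken distinct. We have found a red edge. \qed

\bigskip

The next lemma is the heart of the proof. It gives one system that can follow the evaluation of a polynomial of any degree.

\bigskip

{\sc Lemma 4.1.2}: {\em There is a system $\Gamma(t,y,z)$ with three real parameters such that$:$

$(1)$ if $y=q(t)$ and $z=q'(t)$ for some polynomial $q$ with coefficients in $\omega$, then the index is infinite$;$

$(2)$ if $\partial y\neq z\,\partial t$ for some derivation $\partial$ of $\RR$, then the index is at most $20$.}

\bigskip

{\it Proof}. For $\xi\in\RR^3$ and $\eta\in\RR^2$, define
\begin{align*}
A_1\xi&=(t\xi_0,\ t\xi_1+\xi_0,\ \xi_2), & B_1\eta&=(t\eta_0,\ \eta_1),\\
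A_2\xi&=(\xi_0+\xi_2,\ \xi_1,\ \xi_2), & B_2\eta&=(\eta_0,\ \eta_0+\eta_1).
\end{align*}
The unknowns are $a,b\in\RR$ and, for $\nu<4$, $X^+_\nu,X^-_\nu\in\RR^3$ and $Y_\nu\in\RR^2$. Write $X_\nu=X^+_\nu-X^-_\nu$ and $\widehat Y_\nu=\langle Y_\mu:\mu\neq\nu\rangle$. The equations and inequalities are
\begin{gather*}
X_0\in\{0\}\times\{0\}\times\RR,\qquad Y_0\in\RR\times\{0\},\\
X_3=a\cdot(y,z,1),\qquad Y_3=b\cdot(1,-y),\qquad\tfrac12\leq ab\leq1.
\end{gather*}
There are five links. Four of them are
\begin{equation}\label{three}
(X^+_\nu,\widehat Y_\nu)\sim(X^-_\nu,\widehat Y_\nu)\qquad(\nu<4),
\end{equation}
and the fifth is
\begin{multline}\label{four}
(X_0+A_1X_1+A_2X_2,\ Y_0+Y_1+Y_2)\\
\sim(X_1+X_2+X_3,\ B_1Y_1+B_2Y_2+Y_3).
\end{multline}

\smallskip

(1): There are polynomials $0=q_0,q_1,\ldots,q_h=q$ in a variable $T$ such that each $q_j$ with $j\geq1$ is either $Tq_{j-1}$ or $q_{j-1}+1$. Put $\nu(j)=1$ or $\nu(j)=2$ accordingly, and put $\nu(0)=0$ and $\nu(h+1)=3$. For $j\leq h$ let $\xi^j=(q_j(t),q_j'(t),1)$, so that $\xi^j=A_{\nu(j)}\xi^{j-1}$ when $j\geq1$. Going downward, let $\eta^h=(1,-y)$ and $\eta^{j-1}=B_{\nu(j)}\eta^j$.

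The number $\xi^j_0\eta^j_0+\eta^j_1$ does not depend on $j$, and it is $0$ for $j=h$. Since $\xi^0_0=0$, we get $\eta^0_1=0$. Finally, set $\xi^{-1}=\xi^0$ and $\eta^{h+1}=\eta^h$.

Take any powers of two $\theta_0^-<\theta_0^+<\theta_1^-<\cdots<\theta_{h+1}^-<\theta_{h+1}^+$, and let
$$
X^\pm_\nu=\sum_{\nu(j)=\nu}\theta^\pm_j\,\xi^{j-1},\qquad Y_\nu=\sum_{\nu(j)=\nu}\eta^j/\theta_j^+.
$$
With $a=\theta^+_{h+1}-\theta^-_{h+1}$ and $b=1/\theta^+_{h+1}$, this is a solution. The left side of (\ref{four}) is
$$
\Big(\sum_{j\leq h}(\theta_j^+-\theta_j^-)\xi^j,\ \sum_{j\leq h}\eta^j/\theta_j^+\Big),
$$
and the right side is the same expression with $\theta^\pm_{j+1}$ in place of $\theta^\pm_j$. The left side of (\ref{three}) is a function of $\langle\theta_0^+,\ldots,\theta_{h+1}^+\rangle$. Its right side is the same function, with $\theta_j^-$ in place of $\theta_j^+$ for those $j$ with $\nu(j)=\nu$.

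Thus the two sides of each link are values of one function at two increasing tuples. Given a finite coloring, Ramsey's Theorem provides an infinite set of powers of two such that each of the five functions takes a single color on the increasing tuples from that set. Choosing the $\theta_j^\pm$ in it gives a monochromatic solution.

\smallskip

(2): Rescale $\partial$ so that $\partial y-z\,\partial t=1$, and define
$$
\Lambda(\xi,\eta)=\eta_0(\partial\xi_0-\xi_1\partial t)+\eta_1\partial\xi_2.
$$
This function is additive in each argument. By the product rule, $\Lambda(A_\nu\xi,\eta)=\Lambda(\xi,B_\nu\eta)$ for $\nu=1,2$. For any solution, $\Lambda(X_0,Y_0)=0$ and
$$
\Lambda(X_3,Y_3)=b\big(\partial(ay)-az\,\partial t\big)-by\,\partial a=ab.
$$

Expand $\Lambda$ of the right side of (\ref{four}) minus $\Lambda$ of its left side. By these identities, the terms pairing $X_\nu$ with $Y_\nu$ add up to $ab$. The terms pairing a given $X_\nu$ with the other $Y_\mu$ add up to $\Lambda_\nu(X_\nu,\widehat Y_\nu)$, where $\Lambda_\nu$ is a fixed function that is additive in its first argument. Hence
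$$
ab=\Lambda(\mbox{right})-\Lambda(\mbox{left})-\sum_{\nu<4}\big(\Lambda_\nu(X_\nu^+,\widehat Y_\nu)-\Lambda_\nu(X_\nu^-,\widehat Y_\nu)\big).
$$
For the link (\ref{four}) use the coloring $\lfloor10\Lambda\rfloor$ modulo $20$, and for the links (\ref{three}) use $\lfloor10\Lambda_\nu\rfloor$ modulo $20$. For a monochromatic solution, each of the five differences above would be at distance less than $\frac1{10}$ from $2\ZZ$. Then $ab$ would be at distance less than $\frac12$ from $2\ZZ$, contrary to $\frac12\leq ab\leq1$. \qed

\bigskip

We now single out the natural numbers by a differential equation, a device familiar from undecidability proofs such as those in \cite{dl}.

\bigskip

{\sc Lemma 4.1.3}: {\em There is a system $\Theta(t,c)$ whose index, for transcendental $t$, is infinite if $c\in\omega$ and at most $20$ otherwise.}

\bigskip

{\it Proof}. Form the conjunction of
$$
y_0\neq0,\quad y_2+ty_1=cy_0,\quad\Gamma(t,y_0,y_1),\quad\Gamma(t,y_1,y_2),\quad\Gamma(t,c,0),
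$$
and hide $y_0,y_1,y_2$.

Suppose that $c\in\omega$. The polynomial
$$
q(T)=\sum_{2j\leq c}\frac{c!}{2^j\,j!\,(c-2j)!}\,T^{c-2j}
$$
has coefficients in $\omega$ and satisfies $q''+Tq'=cq$. With $y_i=q^{(i)}(t)$, all five conjuncts have infinite index.

Conversely, suppose that the index exceeds $20$. Then there are $y_0\neq0$, $y_1$ and $y_2$ such that $y_2+ty_1=cy_0$ and, for every derivation $\partial$,
$$
\partial c=0,\qquad\partial y_0=y_1\partial t,\qquad\partial y_1=y_2\partial t.
$$
By \S1.3, $c$ is algebraic and $y_0$ is algebraic over $\QQ(t)$. Choose $\partial$ with $\partial t=1$. Embed $\QQ(c,t,y_0)$ into the field of meromorphic germs at a suitable point of $\CC$, fixing $c$ and sending $t$ to the coordinate $T$. Derivations extend uniquely to algebraic extensions, so $\partial$ becomes $d/dT$.

Thus $y_0$ becomes a nonzero algebraic function $Y$ satisfying $Y''+TY'=cY$. Every solution of this equation is entire, and an entire algebraic function is a polynomial. Comparing leading coefficients gives $c=\deg Y\in\omega$. \qed

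\bigskip

We can now finish the proof. As $A$ is $\Pi^0_2$, there is a c.e.\ set $E\subseteq\omega^2$ such that $c\in A$ iff $\langle c,b\rangle\in E$ for infinitely many $b$. By the Davis-Putnam-Robinson-Matiyasevich Theorem \cite{mat}, there is a polynomial $Q$ over $\ZZ$ such that, for $c,b\in\omega$, $\langle c,b\rangle\in E$ iff $Q(c,b,v)=0$ for some tuple $v$ from $\omega$.

Let $\Xi(b)$ be the system with unknowns $a,a'$, conditions $0\leq a$ and $a+1\leq a'\leq b$, and the one link $a\sim a'$. For $b\in\omega$ its index is $b+1$: the numbers $0,\ldots,b$ need different colors, and coloring by integer part suffices.

Form the conjunction of $Q(c,b,v)=0$, $\Xi(b)$, $\Theta(t,c)$, $\Theta(t,b)$ and all the $\Theta(t,v_j)$. Let $t$ be transcendental. The index is $b+1$ if $\langle c,b,v\rangle$ is a zero of $Q$ in natural numbers, and it is at most $20$ otherwise. After $b$ and $v$ are hidden, the index is therefore infinite iff $c\in A$. Apply Lemma~4.1.1. \qed

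\bigskip

{\sc Remark}: Schmerl's question is already answered by applying Lemma~4.1.1 to $\Gamma(0,c,0)$. The set of $c$ with $\chi(H_c)=\aleph_0$ then contains $\omega$ and contains no transcendental number, so it is not semialgebraic.

\bigskip

{\bf \S5.\@ Algebraic hypergraphs.} We begin with the algorithm that Theorem~3.1 provides. Polynomials over $\QQ$ are given as lists of monomials, with $k$ and $n$ in unary.

\bigskip

{\sc Corollary 5.1}: {\em The depth of the zero hypergraph of a $(k,n)$-ary polynomial over $\QQ$ can be computed in elementary time. For fixed $k$ and $n$, it can be computed in space polynomial in the degree and the length of the input. For each infinite $\kappa$, the same bounds hold for deciding whether $\chi(H)\leq\kappa$.}

\bigskip

{\it Proof}. By Theorem~3.1 and Lemma~2.1, $L(\RR^d,P)$ embeds into $H$ iff $L(M^d,P)$ does. The latter is an existential sentence about $\RR$ with $nM^d$ variables, and the existential theory of $\RR$ is decidable in polynomial space \cite{canny}. By Theorem~2.2, it suffices to test the templates $P\subseteq k^d$ with $d<k$. The number $M$ is bounded by a tower of fixed height in the length of the input, and it is polynomial in the degree when $k$ and $n$ are fixed. Finally, for fixed $\kappa$, Theorem~2.2 reduces ``$\chi(H)\leq\kappa$'' to comparing the depth with a fixed threshold. \qed

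\bigskip

For finitely many colors, a simple construction with graphs is enough.

\bigskip

{\sc Proposition 5.2}: {\em If $2\leq r<\omega$, then neither ``$\chi(H)\leq r$'' nor ``$\chi(H)=r$'' is decidable. For graphs given by polynomials over $\QQ$, both conditions are $\Pi^0_1$-hard.}

\bigskip

{\it Proof}. To {\bf tie} two vertices is to add a new clique of size $r-1$ and join all its vertices to both of them. Tied vertices have the same color in every proper $r$-coloring. For $c\in\RR^\ell$, build a graph $G_c$ from the points of $\RR^\ell$ and one further vertex $*$. Tie each $x$ to $x+e_i$ for each coordinate vector $e_i$, tie $*$ to $0$, and join $*$ to $c$.

If $c\in\ZZ^\ell$, then $\chi(G_c)>r$. Otherwise, give one color to the points of $c+\ZZ^\ell$ and a second color to $*$ and all other points of $\RR^\ell$. This extends to the cliques, so $\chi(G_c)=r$.

With one extra coordinate to record the kind of vertex, adjacency is a finite disjunction of systems of linear equations in the two vertices and $c$. So the $G_c$ form an algebraic family, up to isolated vertices. For $\ell=1$, both conditions hold exactly on $\RR\setminus\ZZ$, which is not semialgebraic.

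Given a polynomial $Q$ over $\ZZ$ in $\ell$ variables, take the disjoint union of all the $G_c$, with $c$ as additional coordinates, and retain the edge from $*$ to $c$ only if $Q(c)=0$. This algebraic graph has chromatic number $r$ if $Q$ has no integer zero, and a larger chromatic number otherwise. Now apply \cite{mat}. \qed

\bigskip

{\sc Corollary 5.3}: {\em Let $\kappa\geq2$ be a cardinal.

$(1)$ The collection of algebraic hypergraphs with $\chi(H)\leq\kappa$ is decidable iff $\kappa$ is infinite.

$(2)$ The collection of algebraic hypergraphs with $\chi(H)=\kappa$ is decidable iff $\kappa$ is uncountable.}

\bigskip

{\it Proof}. The positive parts are Theorem~2.3, and finite $\kappa$ is covered by Proposition~5.2. For $\kappa=\aleph_0$ in (2), apply Theorem~4.1 with $A=\omega$. The set of $\langle t,c\rangle$ with $\chi(H_{t,c})=\aleph_0$ has $\omega$ as its section at $t=\pi$, so it is not semialgebraic. \qed

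\bigskip

{\sc Corollary 5.4}: {\em The set of polynomials over $\QQ(\pi)$ whose zero hypergraph has chromatic number $\aleph_0$ is $\Pi^0_2$-complete. This remains true with $k=3$ and with suitable fixed bounds on $n$ and the degree.}

\bigskip

{\it Proof}. For hardness, apply Theorem~4.1 to a $\Pi^0_2$-complete set, with $t=\pi$. For the upper bound, note that $\pi$ is computable and transcendental, so the theory of the real field with a name for $\pi$ is decidable. Hence ``$\chi(H)\leq\aleph_0$'' is computable, by Theorem~2.3. By compactness, $\chi(H)$ is infinite iff for every $r<\omega$ some finite hypergraph that is not $r$-colorable embeds into $H$. This is a $\Pi^0_2$ condition. \qed

\bigskip

Every derivation vanishes on the algebraic numbers, so the method of \S4 needs a transcendental parameter. It also needs edges with three vertices. Two questions therefore remain.

\bigskip

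{\sc Question 5.5}: Is the set of polynomials over $\QQ$ whose zero hypergraph has chromatic number $\aleph_0$ computable? Is the collection of algebraic {\em graphs} of chromatic number $\aleph_0$ decidable?

\bigskip

There is also a gap between Theorem~3.1 and the remark that follows it.

\bigskip

{\sc Question 5.6}: For fixed $k$ and $d$, does Theorem~3.1 hold with $M=D^{O(n)}$?

\end{document}
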